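\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{mathtools}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cR}{\mathcal R}

\title[$\mathcal U$-frequent hypercyclicity and invariant subsets]{$\mathcal U$-frequent hypercyclicity and the invariant subset problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A16, 47A15, 37A30}

\allowdisplaybreaks[3]
\begin{document}
\begin{abstract}
We show that every operator on a complex Hilbert space, and more generally on a complex reflexive space with non-trivial type, has a non-zero vector which is not $\mathcal U$-frequently hypercyclic. The invariant subset problem, recently solved in the negative on Hilbert spaces, thus has a positive answer as soon as a set of times of density zero may be ignored. We then show that this is optimal: there is an operator on $\ell_2$ all of whose non-zero orbits visit each non-empty open set at the upper rate $\varphi$ if and only if $\liminf_N\varphi(N)/N=0$.
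\end{abstract}
\maketitle

Let $I$ be a set of non-negative integers. Its upper density and its upper Banach density are
\[\overline d(I)=\limsup_{N\to\infty}\frac{|I\cap[0,N)|}{N}\quad\text{and}\quad \overline{Bd}(I)=\lim_{N\to\infty}\sup_{m\ge0}\frac{|I\cap[m,m+N)|}{N},\]
and its lower density $\underline d(I)$ is defined as $\overline d(I)$ with a lower limit.

In this paper $X$ is a separable infinite-dimensional complex Banach space and $T$ is a bounded operator on $X$. We write $N(x,U)=\{n\ge0:T^nx\in U\}$. A vector $x$ is hypercyclic if $N(x,U)\neq\emptyset$ for all non-empty open sets $U$. It is frequently hypercyclic \cite{BG}, $\mathcal U$-frequently hypercyclic \cite{Shk} or reiteratively hypercyclic \cite{BMPP} if all these sets have, respectively, positive lower density, positive upper density or positive upper Banach density. The frequently hypercyclic vectors form a set $FHC(T)$ which is meager, whereas the set $UFHC(T)$ of $\mathcal U$-frequently hypercyclic vectors is residual whenever it is non-empty \cite{BR,GM,Moo}. Menet \cite{Menet} explored the gap between these two sets by means of the densities associated with weights $a$ which decrease to $0$ and have a divergent sum. He proved that each such weight gives a meager set $FHC_a(T)$ and an empty or residual set $UFHC_a(T)$, and that
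\[UFHC(T)=\bigcup_aFHC_a(T)=\bigcup_aUFHC_a(T).\]

These results leave open how large $UFHC(T)$ can be. Can it contain every non-zero vector? This is the density version of the invariant subset problem, since all non-zero vectors are hypercyclic exactly when $T$ has no non-trivial closed invariant subset. Read \cite{Read} constructed an operator without such subsets on $\ell_1$. On Hilbert spaces the situation has only just been clarified. The invariant subspace problem was solved in the negative in \cite{Claude} (see also \cite{Tao}), and Badea, Calderaro, Noor and Viana Reis \cite{BCNR} then obtained an operator on $\ell_2$ for which every non-zero vector is hypercyclic. Such an operator can be invertible \cite{Wal}, and one can largely prescribe bounds for its powers and the exponents along which its orbits are dense \cite{Badea}. As far as we know, nothing has been proved about the number of visits that all its orbits can make to an open set. We measure this number as follows.

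\begin{definition}
Let $\varphi=(\varphi(N))_{N\ge1}$ be a sequence of positive numbers. We denote by $HC_\varphi(T)$ the set of vectors $x$ such that, for every non-empty open set $U$,
\[\limsup_{N\to\infty}\frac{|N(x,U)\cap[0,N]|}{\varphi(N)}>0.\]
\end{definition}

A bounded sequence $\varphi$ gives the hypercyclic vectors and $\varphi(N)=N$ gives $UFHC(T)$. For the existence of an operator on $\ell_2$ with $HC_\varphi(T)=\ell_2\setminus\{0\}$, three behaviours are conceivable.
\begin{enumerate}
\item Some sublinear rate is already impossible.
\item All sublinear rates are possible but the linear rate is not.
\item The linear rate is possible, and $UFHC(T)$ can be $\ell_2\setminus\{0\}$.
\end{enumerate}
We prove that the second one occurs. In Section~\ref{Sec1} we show that if $X$ is reflexive and has non-trivial type, for instance if $X$ is a Hilbert space or an $L^p$-space with $1<p<\infty$, then
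\[UFHC(T)\ne X\setminus\{0\}\qquad\text{for every operator $T$ on $X$.}\]
In other words, \emph{every operator on such a space has a non-zero orbit which, outside a set of times of density zero, avoids a non-empty open set}. The main step is the construction of an orbit which tends to infinity along a set of density one. The usual way of producing large orbits relies on a growth condition such as $\sum_n\|T^n\|^{-1}<\infty$ \cite{MV}. No such condition is available here, and we use instead the tail of an invariant measure.

In Section~\ref{Sec2} we add a rigidity step to the construction of \cite{Claude,BCNR} and reach every sublinear rate. Altogether,
\[\text{there is $T$ on $\ell_2$ with } HC_\varphi(T)=\ell_2\setminus\{0\}\quad\Longleftrightarrow\quad\liminf_{N\to\infty}\frac{\varphi(N)}N=0.\]
Our arguments do not settle the corresponding question for the upper Banach density.

\begin{problem}\label{pb}
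Is there an operator on $\ell_2$ for which every non-zero vector is reiteratively hypercyclic?
\end{problem}

\section{Non-zero vectors outside $UFHC(T)$}\label{Sec1}

On a reflexive space, frequent visits produce an invariant measure. This is due to Grivaux and Matheron \cite{GM} and to Grivaux and L\'opez-Mart\'inez \cite{GLM}. We include a proof of the form that we need.

\begin{lemma}\label{measure}
Let $X$ be reflexive. If $\overline{Bd}(N(x,B))>0$ for some vector $x$ and some closed ball $B$ with $0\notin B$, then $T$ has an ergodic invariant Borel probability measure $\mu\neq\delta_0$.
\end{lemma}
\begin{proof}
Choose intervals with lengths tending to infinity in which the proportion of elements of $N(x,B)$ is at least $\delta>0$. A limit of the averages over these intervals along a free ultrafilter is a shift-invariant mean $\mathfrak m$ on bounded sequences. The closed ball $B_R$ of center $0$ and radius $R$ is compact and metrizable for the weak topology, and its weak and norm Borel sets agree. There is thus a Borel measure $\nu_R$ on $B_R$, of mass at most $1$, such that
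\[\int f\,d\nu_R=\mathfrak m\big((\mathbf 1_{B_R}(T^nx)f(T^nx))_n\big)\]
for all weakly continuous $f$ on $B_R$. Testing against non-negative functions, we get $\nu_R\le\nu_{R'}$ if $R'\ge R$, and $T_*\nu_R\le\nu_{R'}$ if $R'\ge\|T\|R$. The finite measure $\nu=\sup_R\nu_R$ therefore satisfies $T_*\nu\le\nu$. Both sides have the same mass, so $\nu$ is invariant. Since $B$ is weakly compact, $\nu(B)\ge\delta$. Some ergodic component $\mu$ of $\nu/\nu(X)$ then satisfies $\mu(B)>0$.
\end{proof}

The case of a measure with a first moment is elementary.

\begin{lemma}\label{moment}
If $T$ has an invariant probability measure $\mu\ne\delta_0$ with $\int\|a\|\,d\mu(a)<\infty$, then some non-zero vector has a bounded orbit.
\end{lemma}
\begin{proof}
Let $B$ be a closed ball with $0\notin B$ and $\mu(B)>0$, and let $x=\int_Ba\,d\mu(a)$. Then $x\in\mu(B)B$, so $x\ne0$, and $\|T^nx\|\le\int\|T^na\|\,d\mu(a)=\int\|a\|\,d\mu(a)$ for all $n$.
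\end{proof}

We turn to measures without first moment. Recall that $X$ has non-trivial type if there are $p\in(1,2]$ and $\tau>0$ such that
\begin{equation}\label{type}
\E\Big\|\sum_i\xi_i\Big\|^p\le\tau\sum_i\E\|\xi_i\|^p
\end{equation}
for all finite families of independent symmetric random vectors $\xi_i$ in $X$ (see \cite[Chapter 9]{LT}). Until the end of the proof of Theorem~\ref{escape}, we assume \eqref{type}, we fix $\alpha\in(1,p)$, and $\mu$ is an ergodic invariant probability measure with $\int\|a\|\,d\mu(a)=\infty$.

Let $F(s)=\mu\{a:\|a\|>s\}$. Since $F$ is not integrable, $s^\alpha F(s)$ is unbounded. We call $b>0$ \emph{admissible} if
\begin{equation}\label{adm}
b^\alpha F(b)\ge1\quad\text{and}\quad s^\alpha F(s)\le2b^\alpha F(b)\quad\text{for all }0<s\le b.
\end{equation}
There are arbitrarily large admissible numbers: for large $s_0$, take a point of $(0,s_0]$ at which $s^\alpha F(s)$ is at least half of its supremum on this interval. For $y\in X$, we set
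\[M(y)=\sup_{N\ge1}\frac1N\big|\{0\le n<N:\|T^ny\|>1\}\big|.\]
If the law of a random vector $Z$ is $T$-invariant, the maximal ergodic inequality (see \cite[Chapter 1]{Kre}) gives
\begin{equation}\label{max}
\PP(M(Z)>\theta)\le\theta^{-1}\,\PP(\|Z\|>1)\qquad(\theta>0).
\end{equation}

The vector that we are looking for will be a sum of perturbations. Each of them has a very small norm, and eventually makes the orbit large on a set of times of small positive density. The danger is that it could first cancel the previous terms during a long period. The next lemma rules this out, because it controls all time scales at once.

\begin{lemma}\label{step}
There is a constant $C$ with the following property. Let $\Lambda\ge1$, $0<c\le1$ and $r>0$. For an admissible $b$ with $F(b)\le c$, put $m=\lceil c/F(b)\rceil$ and
\[Y=\frac\Lambda b\sum_{i=1}^m\zeta_i\,\mathbf 1_{\{\|a_i\|\le r\}}\,a_i,\]
where the $a_i$ have law $\mu$, the $\zeta_i$ are uniformly distributed in the unit disc of $\C$, and all these variables are independent. Then
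\[\PP(M(Y)>\theta)\le Cc\Lambda^\alpha/\theta\quad\text{for every }\theta>0,\]
and $Y$ tends to $0$ in probability when $b\to\infty$ with $\Lambda,c,r$ fixed.
\end{lemma}
\begin{proof}
We have $c\le mF(b)\le2c$. Consider the complete sum $Z=\frac\Lambda b\sum_{i\le m}\zeta_ia_i$, whose law is $T$-invariant. Truncating the $a_i$ at the level $b/\Lambda$ and using \eqref{type} and \eqref{adm}, we obtain
\begin{align*}
\PP(\|Z\|>1)&\le mF(b/\Lambda)+\tau m\Big(\frac\Lambda b\Big)^p\int_0^{b/\Lambda}ps^{p-1}F(s)\,ds\\
&\le2\Big(1+\frac{\tau p}{p-\alpha}\Big)\Lambda^\alpha mF(b)\le C'c\Lambda^\alpha,
\end{align*}
where $C'=4+4\tau p/(p-\alpha)$. The vector $Z'=2Y-Z$ is obtained from $Z$ by changing the sign of $\zeta_i$ whenever $\|a_i\|>r$. It has therefore the same law as $Z$. As $Y=(Z+Z')/2$, we have $M(Y)\le M(Z)+M(Z')$, and \eqref{max} yields
\[\PP(M(Y)>\theta)\le2\,\PP(M(Z)>\theta/2)\le4C'c\Lambda^\alpha/\theta.\]
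Finally, $m\le2/F(b)\le2b^\alpha$, so that by \eqref{type}
\[\E\|Y\|^p\le\tau m(\Lambda r/b)^p\le2\tau(\Lambda r)^pb^{\alpha-p}\xrightarrow[b\to\infty]{}0.\qedhere\]
\end{proof}

\begin{theorem}\label{escape}
Let $X$ have non-trivial type. If $T$ has an ergodic invariant probability measure $\mu$ with $\int\|a\|\,d\mu(a)=\infty$, then there exists $x\in X$ such that
\[\overline d\big(\{n\ge0:\|T^nx\|\le R\}\big)=0\quad\text{for every }R>0.\]
\end{theorem}
\begin{proof}
For $j\ge1$, let $c_j=j^{-4}2^{-\alpha j}$ and choose $r_j>0$ with $F(r_j)\le j^{-3}$. We split the positive integers into consecutive intervals $I_1,I_2,\dots$ with $|I_j|=\lceil j/c_j\rceil$. Thus
\begin{equation}\label{length}
j\le c_j|I_j|\le2j.
\end{equation}
Let $a_{k,i}$ and $\zeta_{k,i}$, $k,i\ge1$, be independent variables, the first ones with law $\mu$ and the second ones uniform in the unit disc.

\smallskip
\emph{Construction.} We choose by induction deterministic numbers $b_k$ and integers $N_k$, starting from $N_0=1$. Let $k\in I_j$ and
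\[\varepsilon_k=2^{-k}(1+\|T\|)^{-N_{k-1}}.\]
Let $Y_k$ be the vector of Lemma~\ref{step} built from $(a_{k,i},\zeta_{k,i})_{i\le m_k}$ with $\Lambda=2^j$, $c=c_j$, $r=r_j$ and an admissible number $b_k$, which we take so large that $F(b_k)\le c_j$ and $\PP(\|Y_k\|>\varepsilon_k)\le j^{-3}$. We have
\begin{equation}\label{mk}
c_j\le m_kF(b_k)\le2c_j.
\end{equation}
We say that $k$ is \emph{accepted} if $\|Y_k\|\le\varepsilon_k$ and $M(Y_k)\le1/j$, and \emph{rejected} otherwise. This only depends on the variables with first index $k$, and by Lemma~\ref{step}
\begin{equation}\label{reject}
\PP(k\text{ is rejected})\le(C+1)j^{-3}.
\end{equation}
Put $y_k=Y_k$ if $k$ is accepted, $y_k=0$ otherwise, and $s_k=y_1+\dots+y_k$.

The vector $s_k$ is always equal to one of finitely many fixed linear combinations of the $\zeta_{l,i}a_{l,i}$, and each of these combinations has a $T$-invariant law. By Birkhoff's theorem, the limit
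\[D_k=\lim_{N\to\infty}\frac1N\big|\{0\le n<N:\|T^ns_k\|\le j+2\}\big|\]
exists almost surely. We choose $N_k>N_{k-1}$ such that, with probability at least $1-2^{-k}$,
\begin{equation}\label{settled}
\frac1N\big|\{0\le n<N:\|T^ns_k\|\le j+2\}\big|\le D_k+\frac1k\quad\text{for all }N\ge N_k.
\end{equation}
This completes the induction.

\smallskip
\emph{Almost surely, $D_k$ tends to $0$.} Fix $j\ge1$ and consider the pairs $(l,i)$ with $l\in I_j$ and $i\le m_l$. Such a pair is \emph{large at time $n$} if $\|T^na_{l,i}\|>b_l$. It is \emph{discarded} if $\|a_{l,i}\|>r_j$ or if $l$ is rejected. Let $u_j(n)$ be $1$ if no pair is large at time $n$ and $0$ otherwise, and let $v_j(n)$ be the number of discarded pairs which are large at time $n$.

By Birkhoff's theorem for a finite product of copies of $(X,\mu,T)$, the Ces\`aro means of $(u_j(n))_n$ converge almost surely to a variable $\bar u_j$. By \eqref{length} and \eqref{mk},
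\[\E\bar u_j=\prod_{l\in I_j}(1-F(b_l))^{m_l}\le e^{-j}.\]
Since $\mu$ is ergodic, the pair $(l,i)$ is almost surely large on a set of times of density $F(b_l)$. The Ces\`aro means of $(v_j(n))_n$ therefore converge almost surely to the sum $\bar v_j$ of the numbers $F(b_l)$ over all discarded pairs $(l,i)$. By \eqref{length}, \eqref{mk} and \eqref{reject},
\[\E\bar v_j\le\sum_{l\in I_j}m_lF(b_l)\big(F(r_j)+(C+1)j^{-3}\big)\le4(C+2)j^{-2}.\]
It follows that $\sum_j(\bar u_j+\bar v_j)<\infty$ almost surely.

Now let $k\in I_{j+1}$ and consider the event
\[A_n=\{\|T^ns_k\|\le j+3\ \text{ and }\ u_j(n)=v_j(n)=0\}.\]
We condition on all the vectors $a_{l,i}$. If $A_n$ can occur, some pair is large at time $n$. Let $(l,i)$ be the first one in the lexicographic order, a choice which does not involve the variables $\zeta$. On $A_n$ this pair is not discarded. Hence $\|a_{l,i}\|\le r_j$ and, on $A_n$,
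\[T^ns_k=T^n\Big(Y_l+\sum_{l'\le k,\ l'\ne l}y_{l'}\Big)=\zeta_{l,i}h+h',\]
where $h=2^jb_l^{-1}T^na_{l,i}$ has norm greater than $2^j$ and neither $h$ nor $h'$ depends on $\zeta_{l,i}$. The set of $\zeta\in\C$ with $\|\zeta h+h'\|\le j+3$ has diameter at most $2(j+3)2^{-j}$. Integrating first with respect to $\zeta_{l,i}$, we get
\[\PP(A_n)\le4(j+3)^24^{-j}\quad\text{for every }n.\]
Since $\mathbf 1_{\{\|T^ns_k\|\le j+3\}}\le u_j(n)+v_j(n)+\mathbf 1_{A_n}$, Fatou's lemma applied to the Ces\`aro means of $(\mathbf 1_{A_n})_n$ gives
\[\E(D_k-\bar u_j-\bar v_j)^+\le4(j+3)^24^{-j}.\]
We have $|I_{j+1}|\le2(j+1)^52^{\alpha(j+1)}$ and $\alpha<2$. Consequently,
\[\sum_{j\ge1}\sum_{k\in I_{j+1}}\E(D_k-\bar u_j-\bar v_j)^+<\infty,\]
and $D_k\to0$ almost surely.

\smallskip
\emph{Conclusion.} By the Borel--Cantelli lemma, we can fix an outcome for which $D_k\to0$ and \eqref{settled} holds for all large $k$. Let $x=\sum_ky_k$, which converges because $\|y_k\|\le\varepsilon_k$. Suppose that $N_k\le N<N_{k+1}$ with $k\in I_j$ large. For $n<N$ we have
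\[\sum_{l\ge k+2}\|T^ny_l\|\le\sum_{l\ge k+2}2^{-l}\le1.\]
Thus $\|T^nx\|\le j$ implies that $\|T^ns_k\|\le j+2$ or $\|T^ny_{k+1}\|>1$. As $M(y_{k+1})\le1/j$, we deduce from \eqref{settled} that
\[\frac1N\big|\{0\le n<N:\|T^nx\|\le j\}\big|\le D_k+\frac1k+\frac1j.\]
When $N$ tends to infinity, so do $k$ and $j$, and the theorem follows.
\end{proof}

The conclusion of Theorem~\ref{escape} means that $\|T^nx\|$ tends to infinity along a set of density one. We now have the following alternative, valid for all operators.

\begin{theorem}\label{tri}
Let $X$ be reflexive with non-trivial type and let $T$ be an operator on $X$. At least one of the following assertions holds:
\begin{enumerate}
\item some non-zero vector has a bounded orbit;
\item for some vector $x$, $\|T^nx\|$ tends to infinity along a set of density one;
\item $\overline{Bd}(N(x,B))=0$ for every $x\in X$ and every closed ball $B$ with $0\notin B$.
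\end{enumerate}
\end{theorem}
\begin{proof}
If (3) fails, Lemma~\ref{measure} provides an ergodic measure $\mu\ne\delta_0$. If $\mu$ has a first moment, we get (1) by Lemma~\ref{moment}. If it does not, we get (2) by Theorem~\ref{escape}.
\end{proof}

\begin{cor}\label{notall}
Let $X$ be reflexive with non-trivial type. For every operator $T$ on $X$, there are a vector $x\ne0$ and a non-empty open set $U$ such that $\overline d(N(x,U))=0$. In particular, $UFHC(T)\ne X\setminus\{0\}$.
\end{cor}
\begin{proof}
In case (1) of Theorem~\ref{tri}, take for $U$ the complement of a large closed ball. In case (2), take the open unit ball. In case (3), take any $x\neq0$ and any open ball whose closure does not contain $0$.
\end{proof}

\begin{remark}
The vector $x$ of Corollary~\ref{notall} belongs to none of the sets $UFHC_a(T)$ of \cite{Menet}, since they are all contained in $UFHC(T)$. Moreover, reflexivity has only been used in Lemma~\ref{measure}. The corollary thus holds on every space with non-trivial type for the operators which have an invariant probability measure other than $\delta_0$.
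\end{remark}

\section{Difference between sublinear and linear rates}\label{Sec2}

We now show that Corollary~\ref{notall} cannot be improved on $\ell_2$, by constructing an operator whose non-zero orbits all visit each non-empty open set at a given sublinear rate. The scheme is that of \cite{BCNR}, itself based on the coupled blocks of \cite{Claude}. The operator is a limit of nilpotent matrices. \emph{Separation} steps and an averaging argument make every non-zero vector cyclic, and \emph{conversion} steps turn polynomials into powers. The arrangement of a Jordan chain in rows and the splitting polynomials of Lemma~\ref{sep} also come from \cite{BCNR}, and the quantity $\cR$ below is a variant of the reach used in \cite{Tao}.

What we add is a step after which $T^{jP}$ is close to the identity for all $j\le N$, where $N$ can be chosen \emph{after} $P$. For this, the length of the rows must not depend on their number. We therefore rebuild the steps from a single lemma, and give all the proofs.

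For a polynomial $p$, let $|p|$ be the sum of the moduli of its coefficients. A \emph{block} is a pair $(K,t)$, where $K$ is a Hilbert space of finite dimension $d\ge1$ and $t$ is a nilpotent operator with a cyclic vector. We identify $K$, as a vector space, with $R=\C[z]/(z^d)$, so that $t$ is the multiplication by $z$. When $R$ is considered as a Hilbert space, its monomials are orthonormal, and the multiplication by $z$ is then a contraction. We denote by $\kappa_0\ge1$ a constant such that $\kappa_0^{-1}\|\cdot\|_R\le\|\cdot\|_K\le\kappa_0\|\cdot\|_R$. Observe that $\C[t]v=t^kK$ whenever $v\in t^kK\setminus t^{k+1}K$.

\begin{definition}\label{ext}
Let $(K,t)$ be a block of dimension $d$, let $\eta>0$ and let $b\in\{1,2\}$. A block $(E,S)$ with $\dim E>d$ is an \emph{$\eta$-extension} of $(K,t)$ with \emph{branches} $V_1,\dots,V_b$ if these are isometries from $K$ into $E$ with orthogonal ranges, and if there is an operator $\Delta$ on the orthogonal complement of these ranges such that $\widehat S=\big(\sum_iV_itV_i^*\big)\oplus\Delta$ satisfies
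\[\|\Delta^k\|\le2\quad\text{and}\quad\|S^k-\widehat S^k\|\le\eta\qquad(0\le k\le d).\]
\end{definition}

Given $\theta>0$, a \emph{$\theta$-test} for $t$ is a polynomial $p\in z^2\C[z]$ such that $|p|\le\theta$ and $\|p(t)\|\le1$. We set
\[\cR_\theta(t;v,v')=\max\{|\langle p(t)v,v'\rangle|:p\text{ is a $\theta$-test for }t\}.\]
By reduction modulo $z^d$, it is enough to consider tests of degree less than $d$. The maximum is thus attained, and we may assume that $\langle p(t)v,v'\rangle\ge0$ for the maximizing test. The function $\cR_\theta(t;\cdot,\cdot)$ is continuous, and positively homogeneous in each variable.

The first lemma merges two commuting nilpotent operators $Z$ and $W$ into a single one.

\begin{lemma}\label{rows}
Let $d\ge1$, $\kappa\ge1$ and $\eta>0$. There is an integer $P>d$, depending only on $d$, $\kappa$ and $\eta$, with the following property. Let $J\ge1$ and let $L=\C[z,w]/(z^d,w^J)$ be endowed with a Hilbert norm such that $\kappa^{-1}|\cdot|_2\le\|\cdot\|\le\kappa|\cdot|_2$, where the monomials are orthonormal for $|\cdot|_2$. Let $Z$ and $W$ be the multiplications by $z$ and $w$. Then there are a block $(E,S)$ of dimension $PJ$, where $E=L\oplus G$ is an orthogonal sum, and operators $D$ and $W'$ on $G$ such that
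\begin{enumerate}
\item $\|D^k\|\le2$ and $\|S^k-(Z\oplus D)^k\|\le\eta$ for $0\le k\le d$;
\item $S^P=W\oplus W'$ and $\|W'\|\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\rho=2^{1/d}$ and $0<\eta'\le1$. Put $\gamma=\eta'/\kappa$ and choose $P>d+1$ with $\rho^{P-1-d}\ge(\kappa/\eta')^2$. Let $E=\C[z]/(z^{PJ})$ and let $S$ be the multiplication by $z$. For $0\le r<J$ and $0\le i<d$, we identify $z^{rP+i}$ with $z^iw^r\in L$. The other monomials span $G$. We make them orthogonal to $L$ and to each other, with
\[\|z^{rP+i}\|=\gamma\rho^{i-d}\qquad(0\le r<J,\ d\le i<P).\]
Since $S^P$ increases $r$ by one and preserves $i$, assertion (2) holds.

Let $Dz^{rP+i}=z^{rP+i+1}$ for $d\le i<P-1$ and $Dz^{rP+P-1}=0$. Then $\|D\|\le\rho$, so $\|D^k\|\le2$ for $k\le d$. The operator $S-Z\oplus D$ sends $z^{d-1}w^r$ to $z^{rP+d}$, sends $z^{rP+P-1}$ to $w^{r+1}$, and vanishes on the other monomials. It thus maps $L$ into $G$ with norm at most $\kappa\gamma=\eta'$, and $G$ into $L$ with norm at most $\kappa/(\gamma\rho^{P-1-d})\le\eta'$. Hence $\|S-Z\oplus D\|\le\eta'$. As $\|Z\oplus D\|\le\max\{\kappa^2,2\}$, assertion (1) follows if $\eta'$ is small enough in terms of $d$, $\kappa$ and $\eta$.
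\end{proof}

We deduce the separation step.

\begin{lemma}\label{sep}
Let $(K,t)$ be a block and let $\theta,\theta',\eta>0$. There is an $\eta$-extension $(E,S)$ with two branches $V_+,V_-$ such that, for all $v,v'\in E$,
\begin{enumerate}
\item $\cR_{\theta'}(S;v,v')\ge\sum_\pm\cR_\theta(t;V_\pm^*v,V_\pm^*v')-\eta\|v\|\|v'\|$;
\item $\cR_{\theta'}(S;v,v')>0$ as soon as $V_+^*v\ne0$ and $V_-^*v'\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $d=\dim K$, and let $\delta\in(0,\min\{1/2,\eta\})$ be a small number, to be fixed later. Choose $\lambda\ge\max\{\kappa_0/\delta,2\theta/\theta'\}$.

We first find $J\ge2d+1$ and complex numbers $c_1=1,c_2,\dots,c_{J-1},c_J=-1$ such that $|c_j|\le\delta$ for $1<j<J$ and
\begin{equation}\label{roots}
\prod_{j=1}^J(1-c_jx)\equiv1\pmod{x^d}.
\end{equation}
To this end, let $f_m$ be the Taylor polynomial of order $d-1$ of $(1-x^2)^{-1/m}$ at $0$. Since $f_m\to1$ coefficientwise, $f_m$ has no zero in $\{|x|\le1/\delta\}$ for $m$ large. Moreover, $(1-x^2)f_m^m\equiv1\pmod{x^d}$. It suffices to factorize $f_m^m$ and to add some $c_j$ equal to $0$.

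Consider the orthogonal sum $L=K\oplus R\oplus\dots\oplus R\oplus K$ with $J$ summands, and let $V_+$ and $V_-$ be the inclusions of the first and of the last summand. Let $Z$ be the multiplication by $z$ in each summand, and define
\[W(v_j)_{1\le j\le J}=(\lambda c_jzv_j+v_{j-1})_{1\le j\le J},\qquad\text{where }v_0=0.\]
The operators $Z$ and $W$ commute. If $e_j$ is the vector with $1$ in the $j$-th summand and $0$ elsewhere, then $(W-\lambda c_jZ)e_j=e_{j+1}$, with $e_{J+1}=0$. It follows that $(W^re_1)_{0\le r<J}$ is a basis of the $R$-module $L$, and that $\prod_j(W-\lambda c_jZ)=0$. By \eqref{roots} and since $Z^d=0$, this product equals $W^J$. The map $f\mapsto f(Z,W)e_1$ thus identifies $\C[z,w]/(z^d,w^J)$ with $L$. Lemma~\ref{rows}, applied with $\delta$ in place of $\eta$, gives $P$ and a block $(E,S)$. This block is an $\eta$-extension of $(K,t)$ with branches $V_\pm$ and $\widehat S=Z\oplus D$.

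Let us prove (1). Put $A=S^P/\lambda$ and $\widehat A=V_+tV_+^*-V_-tV_-^*$. Then
\[\|S-\widehat S\|\le\delta,\qquad\|A-\widehat A\|\le\delta+\kappa_0/\lambda\le2\delta,\qquad\tfrac12(\widehat A^2\pm\widehat S\widehat A)=V_\pm t^2V_\pm^*.\]
Given $\theta$-tests $p_\pm=z^2\tilde p_\pm$ for $t$ of degree less than $d$, set
\[g(z)=\sum_\pm\tilde p_\pm(z)\,\frac12\Big(\frac{z^{2P}}{\lambda^2}\pm\frac{z^{P+1}}\lambda\Big)\in z^2\C[z].\]
We have $|g|\le2\theta/\lambda\le\theta'$ and $g(S)=\sum_\p\tilde p_\pm(S)\frac12(A^2\pm SA)$. Since $\|\widehat S\|$ and $\|\widehat A\|$ are at most $\max\{\|t\|,2\}$, there is a constant $C$ depending only on $d$, $\|t\|$ and $\theta$ such that
\[\Big\|g(S)-\sum_\pm V_\pm p_\pm(t)V_\pm^*\Big\|\le C\delta.\]
We fix $\delta$ so that $C\delta\le\eta/2$. The operator $\sum_\pm V_\pm p_\pm(t)V_\pm^*$ is a contraction, so $g/(1+\eta/2)$ is a $\theta'$-test for $S$, and its value at $S$ is within $\eta$ of this operator. Taking maximizing tests $p_\pm$, we get (1).

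For (2), observe that the first coordinate of every vector in $W^dL$ is zero, because $t^d=0$. Hence $S^{dP}E$ is orthogonal to $V_+K$. If $V_+^*v\ne0$, we therefore have $\C[S]v=S^kE$ for some $k<dP$, and
\[S^2\C[S]v\supset S^{(d+1)P}E\supset W^{d+1}L.\]
On the other hand, $e_J=\prod_{j<J}(W-\lambda c_jZ)e_1$ belongs to $W^{J-d}L$, as one sees by expanding the product and using $Z^d=0$. Since $J-d\ge d+1$, we obtain $V_-K\subset S^2\C[S]v$. There is thus $p\in z^2\C[z]$ with $p(S)v=V_-V_-^*v'$, so that $\langle p(S)v,v'\rangle=\|V_-^*v'\|^2>0$. A small multiple of $p$ is a $\theta'$-test.
\end{proof}

The next lemma contains the conversion step and, in its second part, the new rigidity step.

\begin{lemma}\label{conv}
Let $(K,t)$ be a block with $\|t\|\le3$ and let $0<\eta\le1$.
\begin{enumerate}
\item Let $q=\sum_kq_kz^k$ be a polynomial with $q(0)\ne0$ and let $C_q=\sum_k|q_k|3^k$. There are an $\eta$-extension $(E,S)$ with one branch $V$ and an integer $P\le\dim E$ such that
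\[\|S^P\|\le\max\{2C_q,1\}\quad\text{and}\quad\|S^PV-Vq(t)\|\le\eta.\]
\item There is an integer $P\ge1$ such that, for every $N\ge1$, there is an $\eta$-extension $(E,S)$ with one branch $V$ satisfying $\dim E\ge NP$ and
\[\|S^{jP}\|\le2,\quad\|S^{jP}V-V\|\le\eta\qquad(0\le j\le N).\]
\item For every $\eta$-extension $(E,S)$ with one branch $V$, every $\theta>0$ and all $v,v'\in E$,
\[\cR_\theta(S;v,v')\ge\cR_\theta(t;V^*v,V^*v')-6\theta\|v\|\|v'\|.\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(f_r)_{0\le r<J}$ be the canonical basis of $\C^J$. Let $B$ be the truncated shift, given by $Bf_r=f_{r+1}$ with $f_J=0$, and let $u=J^{-1/2}\sum_rf_r$. We endow $R\otimes\C^J$ with the norm of the orthogonal sum
\[L=(K\otimes\C u)\oplus(R\otimes u^\perp),\]
and we set $Vx=x\otimes u$. For $j\le J$, both $\|B^ju-u\|$ and $\|B^{*j}u-u\|$ are equal to $\sqrt{j/J}$. With respect to the above decomposition, the diagonal entries of $I\otimes B^j$ are thus contractions and its off-diagonal entries have norm at most $\kappa_0\sqrt{j/J}$. We get
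\begin{equation}\label{flat}
\|I\otimes B^j\|\le1+\kappa_0\sqrt{j/J}\quad\text{and}\quad\|(I\otimes B^j)V-V\|\le\kappa_0\sqrt{j/J}.
\end{equation}

Let $Z$ be the multiplication by $z$ in the first factor and let $W=q(Z)(I\otimes B)$. Then $W^J=0$. Since $q$ is invertible in $R$, the vectors $W^r(1\otimes f_0)=q^r\otimes f_r$ form a basis of the $R$-module $L$. We can thus identify $L$ with $\C[z,w]/(z^d,w^J)$, and Lemma~\ref{rows} gives an $\eta$-extension $(E,S)$ with branch $V$ such that $S^P=W\oplus W'$. As $\|q(Z)\|\le C_q$ and $q(Z)V=Vq(t)$, assertion (1) follows from \eqref{flat} with $j=1$ when $J$ is large.

Suppose now that $q=1$. The monomial $z^iw^r$ corresponds to $z^i\otimes f_r$, so Lemma~\ref{rows} applies with $\kappa=\kappa_0$ for every $J$. The integer $P$ is therefore independent of $J$. Assertion (2) follows from \eqref{flat} by taking $J\ge N(\kappa_0/\eta)^2$.

Finally, let $p$ be a $\theta$-test for $t$ of degree less than $d$. Definition~\ref{ext} gives $\|p(S)-Vp(t)V^*\|\le(2+\eta)|p|\le3\theta$. Hence $p/(1+3\theta)$ is a $\theta$-test for $S$ whose value at $S$ is within $6\theta$ of $Vp(t)V^*$. This proves (3).
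\end{proof}

We can now define the operator. Let $\varphi$ be a sequence of positive numbers with $\liminf_N\varphi(N)/N=0$. Let $\mathcal Q$ be the set of polynomials $q$ with coefficients in $\mathbb Q+i\mathbb Q$ such that $q(0)\ne0$, and let $q^{(3)},q^{(6)},q^{(9)},\dots$ be a list in which each element of $\mathcal Q$ occurs infinitely often.

We construct blocks $(K_n,t_n)$ of dimension $d_n$, numbers $\theta_n\in(0,1]$ and, for $n\equiv2\pmod3$, numbers $\sigma_n>0$. We write $\cR_n(v,v')=\cR_{\theta_n}(t_n;v,v')$. We start with $K_1=\C$, $t_1=0$ and $\theta_1=1$. Once level $n$ has been defined, we put
\[\eta_n=2^{-n}\min\big(\{1\}\cup\{\sigma_l:l\le n,\ l\equiv2\!\!\pmod3\}\big),\]
and we choose an $\eta_n$-extension $(K_{n+1},t_{n+1})$ of $(K_n,t_n)$ as follows.
\begin{itemize}
\item If $n\not\equiv0\pmod3$, we set $\theta_{n+1}=\eta_n$ and apply Lemma~\ref{sep} with $\theta=\theta_n$ and $\theta'=\theta_{n+1}$. If $n\equiv1\pmod3$, we also let $\sigma_{n+1}$ be the minimum of $\cR_{n+1}$ on the non-empty compact set
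\[\qquad\mathcal K_{n+1}=\big\{(v,v'):\|v\|,\|v'\|\le2,\ \|\sqrt2V_+^*v\|\ge\tfrac12,\ \|\sqrt2V_-^*v'\|\ge\tfrac12\big\}.\]
It is positive by Lemma~\ref{sep}(2).
\item If $n\equiv0\pmod3$ and $q^{(n)}\ne1$, we set $\theta_{n+1}=\theta_n$ and apply Lemma~\ref{conv}(1) to $q^{(n)}$. We denote by $P_n$ the resulting integer.
\item If $n\equiv0\pmod3$ and $q^{(n)}=1$, we set $\theta_{n+1}=\theta_n$ and take the integer $P_n$ of Lemma~\ref{conv}(2). We then choose $N_n\ge n$ such that
\begin{equation}\label{rate}
\varphi(N_n)\le\frac{N_n}{nP_n},
\end{equation}
and we use the extension associated with $N=N_n$.
\end{itemize}
Lemma~\ref{conv} can be applied because $\|t_{n+1}\|\le\max\{\|t_n\|,2\}+\eta_n$, which gives $\|t_n\|\le3$ for all $n$.

If $V_1,\dots,V_b$ are the branches of the $n$-th extension, we identify $K_n$ with a subspace of $K_{n+1}$ through the isometry $b^{-1/2}\sum_iV_i$. Let $H$ be the completion of $\bigcup_nK_n$, which is isometric to $\ell_2$, and let $\Pi_n$ be the orthogonal projection onto $K_n$. By Definition~\ref{ext}, every polynomial $p$ of degree at most $d_n$ satisfies
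\begin{gather*}
\|p(t_{n+1})|_{K_n}-p(t_n)\|\le\eta_n|p|,\\
\|p(t_{n+1})\|\le\max\{\|p(t_n)\|,2|p|\}+\eta_n|p|.
\end{gather*}
The bounded sequence $(t_n\Pi_n)$ therefore converges strongly to an operator $T$ on $H$, and its powers converge strongly to those of $T$. Summing the above estimates, we obtain for every polynomial $p$ of degree at most $d_n$
\begin{equation}\label{limit}
\begin{gathered}
\|p(T)|_{K_n}-p(t_n)\|\le2^{1-n}|p|,\\
\|p(T)\|\le\max\{\|p(t_n)\|,2|p|\}+2^{1-n}|p|.
\end{gathered}
\end{equation}

We first check that the rigidity steps do not harm the averaging argument of \cite{Claude,BCNR}.

\begin{prop}\label{cyclic}
For every non-zero $x\in H$, the subspace $\C[T]x$ is dense in $H$.
\end{prop}
\begin{proof}
Let $x$ and $y$ be unit vectors. We must find a polynomial $p$ with $\langle p(T)x,y\rangle\ne0$. Write $x_n=\Pi_nx$ and $y_n=\Pi_ny$, and fix $l\ge8$ with $l\equiv2\pmod3$ such that $\|x-x_{l-1}\|$ and $\|y-y_{l-1}\|$ are at most $1/100$.

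By Lemmas~\ref{sep}(1) and~\ref{conv}(3), the branches $V_i$ of the $n$-th extension satisfy
\begin{equation}\label{onestep}
\cR_{n+1}(v,v')\ge\sum_i\cR_n(V_i^*v,V_i^*v')-\nu_n\|v\|\|v'\|,
\end{equation}
where $\nu_n=\eta_n$ if $n\not\equiv0\pmod3$ and $\nu_n=6\theta_n=6\eta_{n-1}$ otherwise. By the choice of the $\eta_n$,
\[\sum_{n\ge l}\nu_n\le7\sum_{n\ge l}\eta_n\le14\cdot2^{-l}\sigma_l\le\sigma_l/4.\]
Let $m>l$. Composing one branch of each step between the levels $l$ and $m$, we obtain a finite family $(V_\omega)_{\omega\in\Omega}$ of isometries from $K_l$ into $K_m$ with orthogonal ranges. The inclusion of $K_l$ in $K_m$ is $|\Omega|^{-1/2}\sum_\omega V_\omega$. We iterate \eqref{onestep}. By orthogonality and the Cauchy--Schwarz inequality, the errors made at step $n$ add up to at most $\nu_n$. Putting $v_\omega=|\Omega|^{1/2}V_\omega^*x_m$ and $v'_\omega=|\Omega|^{1/2}V_\omega^*y_m$, we get
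\[\cR_m(x_m,y_m)\ge\frac1{|\Omega|}\sum_{\omega\in\Omega}\cR_l(v_\omega,v'_\omega)-\frac{\sigma_l}4.\]

Since $|\Omega|^{1/2}V_\omega^*x_{l-1}=x_{l-1}$, we have
\[\frac1{|\Omega|}\sum_\omega\|v_\omega-x_{l-1}\|^2=\sum_\omega\|V_\omega^*(x_m-x_{l-1})\|^2\le10^{-4},\]
and the same holds for $y$. At least half of the indices $\omega$ thus satisfy both $\|v_\omega-x_{l-1}\|\le1/4$ and $\|v'_\omega-y_{l-1}\|\le1/4$. Consider such an index, and let $V_\pm$ be the branches from $K_{l-1}$ into $K_l$. Then $\|v_\omega\|\le2$ and, as $\sqrt2V_+^*x_{l-1}=x_{l-1}$,
\[\|\sqrt2V_+^*v_\omega\|\ge\frac{99}{100}-\frac{\sqrt2}4>\frac12.\]
The same estimates hold for $v'_\omega$ and $V_-$, so that $(v_\omega,v'_\omega)\in\mathcal K_l$. We conclude that $\cR_m(x_m,y_m)\ge\sigma_l/4$ for every $m>l$.

Let $p$ be a maximizing $\theta_m$-test for $t_m$, of degree less than $d_m$. Since $|p|\le1$, \eqref{limit} gives $\|p(T)\|\le3$ and
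\[|\langle p(T)x,y\rangle|\ge\frac{\sigma_l}4-2^{1-m}-3\|x-x_m\|-3\|y-y_m\|.\]
The right-hand side is positive for $m$ large.
\end{proof}

It remains to count the visits.

\begin{prop}\label{visits}
For every non-zero $x\in H$ and every non-empty open set $U\subset H$,
\[\limsup_{N\to\infty}\frac{|N(x,U)\cap[0,N]|}{\varphi(N)}=\infty.\]
\end{prop}
\begin{proof}
Let $q\in\mathcal Q\setminus\{1\}$, and let $n$ be such that $q^{(n)}=q$ and $d_n\ge\deg q$. We apply \eqref{limit} to $z^{P_n}$ at level $n+1$ and to $q$ at level $n$. Together with Lemma~\ref{conv}(1), this gives
\[\|T^{P_n}\|\le2C_q+3\quad\text{and}\quad\|(T^{P_n}-q(T))|_{K_n}\|\le2^{1-n}(1+|q|).\]
Hence $T^{P_n}$ tends strongly to $q(T)$ along these indices. The closure of the orbit of $x$ thus contains $q(T)x$ for all $q\in\mathcal Q$, and therefore contains $\C[T]x$. By Proposition~\ref{cyclic}, $x$ is hypercyclic. We fix $c\ge0$ such that $y=T^cx\in U$.

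Now let $n$ be such that $q^{(n)}=1$. By Lemma~\ref{conv}(2) and \eqref{limit} at level $n+1$, we have $\|T^{jP_n}\|\le3$ and $\|(T^{jP_n}-I)|_{K_n}\|\le2^{1-n}$ for all $0\le j\le N_n$. Consequently,
\[\max_{0\le j\le N_n}\|T^{jP_n}y-y\|\le2^{1-n}\|y\|+4\|y-\Pi_ny\|,\]
which tends to $0$. For all large $n$ with $q^{(n)}=1$, the set $N(x,U)$ thus contains $c+jP_n$ for $0\le j\le N_n$. By \eqref{rate},
\[\frac{|N(x,U)\cap[0,N_n]|}{\varphi(N_n)}\ge\frac{N_n-c}{P_n\varphi(N_n)}\ge n\Big(1-\frac c{N_n}\Big),\]
and the right-hand side tends to infinity.
\end{proof}

Combining the two sections, we obtain the complete list of possible rates.

\begin{theorem}\label{main}
Let $\varphi$ be a sequence of positive numbers. There exists an operator $T$ on $\ell_2$ such that $HC_\varphi(T)=\ell_2\setminus\{0\}$ if and only if
\[\liminf_{N\to\infty}\frac{\varphi(N)}N=0.\]
\end{theorem}
\begin{proof}
If the lower limit is zero, such an operator is given by Proposition~\ref{visits}. If it is not, then $HC_\varphi(T)\subset UFHC(T)$ for every operator $T$, and $UFHC(T)$ misses a non-zero vector by Corollary~\ref{notall}.
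\end{proof}

\begin{remark}
The operator constructed above does not answer Problem~\ref{pb}. A sequence of its powers tends strongly to $\frac12I$, so each of its invariant probability measures is invariant under $x\mapsto x/2$ and equals $\delta_0$. By Lemma~\ref{measure}, it has no reiteratively hypercyclic vector. The same argument applies to the operator of \cite{BCNR}. By Theorem~\ref{tri}, an operator answering Problem~\ref{pb} would have to possess a dense orbit which tends to infinity along a set of density one.
\end{remark}

\end{document}
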